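# Étale descent via profunctorial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, by ultrafilter convergence, the continuous maps along which sheaves of sets satisfy effective descent. This solves a problem posed by Clementino and Hofmann, whose finite case is a theorem of Janelidze and Sobral. Passing from Barr's relational algebras to the profunctorial algebras of Aristote and Tarantino, we attach to every continuous surjection an ultraconvergence space of zigzags. Sheaves descend exactly when every convergence in the base is witnessed by a zigzag that is unique up to homotopy. We then show that, for second-countable Hausdorff spaces, effective descent for sheaves already implies effective descent for arbitrary spaces. Finally, a map onto a convergent sequence shows that homotopies must obey a rule that is invisible in the finite case.

## 1. Introduction

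A continuous map $p\colon E\to B$ is an *effective étale-descent morphism* if sheaves on $B$ are the same as sheaves on $E$ with gluing data over $E\times_BE$. Open surjections and proper surjections are the classical examples. Replacing sheaves by arbitrary spaces over the base defines the *effective descent morphisms*, which Reiterman and Tholen characterized by ultrafilter convergence [RT]. These are all of effective étale-descent [JT], but the converse fails, and the étale class is not even stable under pullback.

Janelidze and Sobral characterized the étale class for finite spaces [JS]. Their result was later extended to categories [So] and to related structures [Bas]. The problem for arbitrary topological spaces is posed by Clementino and Hofmann in *Open Problems in Topology II* [CH], who propose translating the finite theory into ultrafilter convergence. To our knowledge it has remained open, and the purpose of this paper is to solve it.

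### Zigzags and profunctors

A finite space is a preorder. To decide whether sheaves descend along $p$, Janelidze and Sobral form *zigzags* in $E$, which alternate steps along the order with jumps inside the fibres. An inequality of $B$ may have several inequivalent zigzags as witnesses, so zigzags form a category. Descent is effective precisely when this category is equivalent to $B$.

By Barr's theorem [Ba], a general space is a lax algebra for the extension of the ultrafilter monad to relations. Aristote and Tarantino [AT] carry this construction from relations to profunctors, so that convergence acquires witnesses. The resulting algebras are the *ultraconvergence spaces* of [GMT, Sa]. They supply the missing corner of the following table.

| | two-valued convergence | set-valued convergence |
|---|---|---|
| of points | preorders | categories |
| of ultrafilters | relational algebras | profunctorial algebras |

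Our first main contribution is to construct a profunctorial algebra $\mathcal Z(p)$ of zigzags, by generators and relations that mention only $p$ and convergence in $E$. We prove that a surjection $p$ is of effective étale-descent if and only if the comparison $\mathcal Z(p)\to B$ is faithful, and full up to reindexing (Theorem 3.9).

The delicate direction is necessity. For categories it follows from the Yoneda lemma, but the sheaves on an ultraconvergence space need not separate its arrows [SY]. Indeed, the relations of [JS], translated literally, give a criterion that is too strong (Theorem 5.3). We add one rule, *ultratransitivity*, and show that nothing further is needed. The proof applies Barr's theorem to a set of pairs of words.

### Étale and global descent

Finite spaces suggest that the two kinds of effective descent are far apart. Our second main contribution is that they coincide when $B$ is first-countable Hausdorff and the fibres of $p$ are hereditarily Lindelöf (Theorem 4.3). This covers all maps between separable metrizable spaces. In this setting both properties amount to lifting double sequences.

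### Content and contributions

- Section 2 recalls relational algebras, profunctorial algebras and descent data.
- Section 3 constructs $\mathcal Z(p)$ and proves the general characterization.
- Section 4 identifies étale with global descent under countability hypotheses.
- Section 5 shows that none of these hypotheses can be dropped, and that ultratransitivity is needed.

### Future work

We do not treat stacks, for which homotopies between zigzags would themselves need witnesses. It would also be interesting to find a version of $\mathcal Z(p)$ for geometric morphisms.

## 2. Convergence and descent data

This section fixes notation. We work in ZFC. Proofs omitted here are in Appendix A.

### 2.1. Relational and profunctorial algebras

An *ultrafamily* $a=(a_i)_{i:\mu}$ consists of an ultrafilter $\mu$ on a set $I$ and a family defined for almost all $i$, taken up to equality almost everywhere. If $g\colon J\to I$ sends an ultrafilter $\nu$ to $\mu$, the *reindexing* $a[g]$ is $(a_{g(j)})_{j:\nu}$.

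Given ultrafilters $\nu_i$, a property of pairs $(i,j)$ holds almost everywhere for the *sum* $\sum_{i:\mu}\nu_i$ if, for $\mu$-almost all $i$, it holds for $\nu_i$-almost all $j$. Doubly indexed ultrafamilies always refer to this sum. We write $\mu\otimes\nu$ when all the $\nu_i$ equal $\nu$.

In a topological space, $x_i\to x$ means that every neighbourhood of $x$ contains almost all $x_i$. A property holds *near* $x$ if it holds on a neighbourhood of $x$. Equivalently, it holds almost everywhere along every ultrafamily converging to $x$. An ultrafilter on a neighbourhood base $\mathcal N$ is *cofinal* if it contains $\{N'\in\mathcal N\mid N'\subseteq N\}$ for each $N\in\mathcal N$. Cofinal ultrafilters always exist.

**Theorem 2.1** (Barr [Ba]). *A relation $\to$ between ultrafamilies in a set $X$ and points of $X$ is the convergence relation of a topology if and only if:*

1. *$a\to x$ is equivalent to $a[g]\to x$;*
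2. *the one-term family $(x)$ converges to $x$;*
3. *if $x_i\to x$, and $(y_{ij})_{j:\nu_i}\to x_i$ for almost all $i$, then $y_{ij}\to x$.*

The first condition says that convergence depends only on the image ultrafilter on $X$. The other two are the axioms of a relational algebra.

**Definition 2.2** ([GMT, Sa]). An *ultraconvergence space* has points, and sets of arrows $a\rightsquigarrow(b_i)_{i:\mu}$ on which reindexing acts functorially. It has identities $a\rightsquigarrow(a)$. An arrow $a\rightsquigarrow(b_i)_{i:\mu}$ composes with arrows $b_i\rightsquigarrow(c_{ij})_{j:\nu_i}$ to give an arrow $a\rightsquigarrow(c_{ij})$. Composition is unital, associative, and compatible with reindexing in both arguments. A *continuous map* preserves all this structure.

By [AT, §5.2], these structures on a set are exactly the lax algebra structures for the extension to profunctors of the ultracompletion pseudomonad. A topological space is an example with at most one arrow of each type. A large example is $\mathbf{Set}$, where the arrows $S\rightsquigarrow(T_i)_{i:\mu}$ are the functions from $S$ to the ultraproduct of the $T_i$.

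### 2.2. Descent data

Let $p\colon E\to B$ be continuous, and let $R=E\times_BE$. A *descent datum* is a sheaf $S$ on $E$ with an isomorphism $\pi_1^*S\cong\pi_2^*S$ over $R$ satisfying the cocycle condition. Descent data form a category $\mathbf{Desc}(p)$. The map $p$ is *of effective étale-descent* if $p^*\colon\mathbf{Sh}(B)\to\mathbf{Desc}(p)$ is an equivalence.

**Remark 2.3.** If $p$ is of effective étale-descent, distinct open subsets of $B$ have distinct traces on $p(E)$. Equivalently, $p(E)$ meets every nonempty locally closed subset of $B$. This condition gives $\mathbf{Sh}(B)\simeq\mathbf{Sh}(p(E))$. So $p$ is of effective étale-descent if and only if the condition holds and $E\to p(E)$ is of effective étale-descent. **We therefore assume from now on that $p$ is surjective.**

In a descent datum, the stalks over $p^{-1}(b)$ are identified with a single set $F_b$. For each $e\in E$ and $s\in F_{pe}$, choose a local section through $s$ on an open neighbourhood of $e$, and write it as
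$$x\longmapsto s\cdot(e,x)\in F_{px}.$$
We regard these choices as part of the datum. An equation between such expressions always asserts that both sides are defined.

**Lemma 2.4.** *For every $e\in E$ and $s\in F_{pe}$:*

- **(D1)** $s\cdot(e,e)=s$;
- **(D2)** *for $x$ near $e$, the equation $(s\cdot(e,x))\cdot(x,y)=s\cdot(e,y)$ holds for $y$ near $x$;*
- **(D3)** *if $pe=pe'$, then $s\cdot(e,x)=s\cdot(e',x')$ for $(x,x')$ near $(e,e')$ in $R$.*

*Conversely, any sets $F_b$ with such locally defined functions satisfying (D1)–(D3) arise from a descent datum.*

An *invariant section* over an open set $V\subseteq B$ is an element $\tau\in\prod_{c\in V}F_c$ such that, for each $e\in p^{-1}V$, we have $\tau(px)=\tau(pe)\cdot(e,x)$ for $x$ near $e$.

**Lemma 2.5.** *The map $p$ is of effective étale-descent if and only if it is a quotient map and every element of every descent datum lies on an invariant section.*

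**Example 2.6.** We use three quotient maps as running examples.

- *The chain.* Let $B=\{0,1,2\}$, with the upward closed sets as opens, and let $E$ be the disjoint union of the subspaces $\{0,1\}$ and $\{1,2\}$.
- *The fan.* Let $\mathbb N_\infty$ be the one-point compactification of $\mathbb N$. Let $E=\mathbb N\times\mathbb N_\infty$, and let $p$ collapse $\mathbb N\times\{\infty\}$ to a point.
- *The double sequence.* Let $B$ be the ordinal space $\omega^2+1$, with top point $b$, and let $L$ be the set of its other non-isolated points. Let $E$ be the disjoint union of $B\setminus\{b\}$, $B\setminus L$ and $L\cup\{b\}$.

## 3. The profunctorial algebra of zigzags

In this section we prove our first main result. We present $\mathcal Z(p)$, let it act on descent data, and show that this action detects equality of arrows.

### 3.1. Zigzags and homotopies

Consider the graph with vertex set $B$ and one edge $(e,x)$ from $pe$ to $px$ for each $(e,x)\in E\times E$. A *word* is a finite path in this graph. We concatenate words from left to right, write $1_b$ for the empty word at $b$, and write $t(u)$ for the target of $u$. Two words are *parallel* if they have the same source and the same target.

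**Definition 3.1.** The *zigzags* form the least class of ultrafamilies of words with a common source that is closed under the following rules.

- **(Z1)** The one-term family $(1_b)$ is a zigzag. If $x_i\to e$ in $E$, then $((e,x_i))_{i:\mu}$ is a zigzag, called *elementary*.
- **(Z2)** If $(u_i)_{i:\mu}$ is a zigzag, and $(v_{ij})_{j:\nu_i}$ is a zigzag from $t(u_i)$ for almost all $i$, then $(u_iv_{ij})$ is a zigzag.
- **(Z3)** An ultrafamily $w$ is a zigzag if and only if $w[g]$ is.

Two zigzags are *parallel* if they have the same index ultrafilter and their terms are almost everywhere parallel.

**Definition 3.2.** *Homotopy* is the least equivalence relation $\sim$ between parallel zigzags that is closed under the following rules.

- **(H1)** Whenever $x_i\to e$:
  - (a) $((e,e))\sim(1_{pe})$;
  - (b) $((e,x_i)(x_i,y_{ij}))\sim((e,y_{ij}))$, if $(y_{ij})_{j:\nu_i}\to x_i$ for almost all $i$;
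  - (c) $((e,x_i))\sim((e',x_i'))$, if $x_i'\to e'$, $pe=pe'$, and $px_i=px_i'$ for almost all $i$.
- **(H2)** In (Z2), if $(u_i)\sim(u_i')$ and $(v_{ij})_j\sim(v'_{ij})_j$ for almost all $i$, then $(u_iv_{ij})\sim(u_i'v'_{ij})$.
- **(H3)** $w\sim w'$ if and only if $w[g]\sim w'[g]$.
- **(H4)** (*Ultratransitivity.*) For almost all $i$, let $w_{i,0},\dots,w_{i,n_i}$ be parallel words from $b$, with $1\le n_i<\infty$. If $(w_{i,k_i})\sim(w_{i,k_i+1})$ for every choice of integers $0\le k_i<n_i$, then $(w_{i,0})\sim(w_{i,n_i})$.

By (Z3) and (H3), both notions are determined by sets of ultrafilters, on words and on pairs of words respectively. No size issue arises.

The rules (H1) translate the relations of [JS]. When the $n_i$ are bounded, (H4) is ordinary transitivity. It is a separate rule because ultraproducts preserve composition of relations but do not preserve transitive closure.

**Proposition 3.3.** *There is an ultraconvergence space $\mathcal Z(p)$ with the points of $B$, whose arrows $b\rightsquigarrow(c_i)_{i:\mu}$ are the homotopy classes of zigzags from $b$ with targets $(c_i)_{i:\mu}$. The map $p$ factors through continuous maps*
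$$E\xrightarrow{\ q\ }\mathcal Z(p)\xrightarrow{\ \varphi\ }B .$$

*Proof.* Rules (Z1)–(Z3) provide identities, composition and reindexing, which pass to homotopy classes by (H2) and (H3). The axioms hold on representatives, since concatenation is associative and unital and is performed termwise.

The map $q$ sends a convergence to its elementary zigzag. It preserves reindexing by construction, and identities and composition by (H1a) and (H1b). The targets of a zigzag converge to its source, by induction on (Z1)–(Z3) and Theorem 2.1. This defines $\varphi$. ∎

**Example 3.4.** Let $E$ be finite, and write $e\le x$ if every neighbourhood of $e$ contains $x$. Call a word *monotone* if all its edges $(e,x)$ satisfy $e\le x$. Let $Z(p)$ be the category of monotone words modulo
$$(e,e)=1_{pe},\qquad(e,x)(x,y)=(e,y),\qquad(e,x)=(e',x')\ \text{ for parallel edges}.$$
Up to identifying the points of each fibre, this is the category of [JS].

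The zigzags are exactly the ultrafamilies of monotone words with a common source, and homotopy is equality in $Z(p)$ almost everywhere. Indeed, these classes are closed under the rules; for (H4), let $k_i$ mark a link where equality fails, if there is one. Conversely, the claim is clear for one-term families, and composing $(1_b)_{i:\mu}$ with one-term families gives the general case.

### 3.2. Acting on descent data

In a descent datum $F$, iterating the operations $s\cdot(e,x)$ defines a partial action $s\cdot u$ of words, with $s\cdot1_b=s$.

**Lemma 3.5.** *Let $s\in F_b$, and let $w$ be a zigzag from $b$.*

1. *The element $s\cdot w_i$ is defined for almost all $i$.*
2. *If $w\sim w'$, then $s\cdot w_i=s\cdot w_i'$ for almost all $i$.*
3. *If $s$ lies on an invariant section $\tau$, then $s\cdot w_i=\tau(t(w_i))$ for almost all $i$.*

*Proof.* We argue by induction on the rules, for all $b$ and $s$ at once. Claims (1) and (3) hold for (Z1) by definition, and are preserved by (Z2) and (Z3).

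For (2), the three cases of (H1) follow from (D1), (D2) and (D3). For (H2), we have $s\cdot u_i=s\cdot u_i'$ for almost all $i$, and we apply the hypothesis on $(v_{ij})_j$ and $(v'_{ij})_j$ to this element. Rule (H3) is immediate.

For (H4), choose $k_i$ so that $s\cdot w_{i,k_i}=s\cdot w_{i,k_i+1}$ fails, whenever such a choice exists. By hypothesis this equation holds for almost all $i$. For those $i$ no link fails, so $s\cdot w_{i,0}=s\cdot w_{i,n_i}$. ∎

To prove a converse, we turn zigzags and homotopies into convergence relations. Fix $b\in B$. Let $W_b$ be the set of words from $b$, and let $P_b$ be the set of parallel pairs of such words.

**Lemma 3.6.** *There are topologies on $W_b$ and $P_b$ in which:*

- *the ultrafamilies converging to $u$ are those of the form $(uv_i)$, with $v$ a zigzag;*
- *the ultrafamilies converging to $(u,u')$ are those of the form $((uv_i,u'v'_i))$, with $v\sim v'$.*

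*Exchanging the two coordinates is a homeomorphism of $P_b$.*

*Proof.* We check the conditions of Theorem 2.1. The word $v_i$ is determined by $u$ and $uv_i$, so condition (1) follows from (Z3) and (H3). Condition (2) follows from (Z1) and reflexivity, and condition (3) from (Z2) and (H2). The last claim is the symmetry of $\sim$. ∎

Thus zigzags from $b$ are the ultrafamilies converging to $1_b$, and homotopic pairs from $b$ are those converging to $(1_b,1_b)$.

We first settle the existence of zigzags. The following is a variant of Hofmann's description of quotient maps [Ho].

**Proposition 3.7.** *The map $p$ is a quotient map if and only if, whenever $c_i\to b$ in $B$, some reindexing of $(c_i)$ is the family of targets of a zigzag from $b$. In that case each map $t\colon W_b\to B$ is open.*

*Proof.* Suppose that $p$ is a quotient map, and let $N\subseteq W_b$ be open. If $u\in N$, $pe=t(u)$ and $x_i\to e$, then $u(e,x_i)\to u$, so $px_i\in t(N)$ for almost all $i$. Hence $p^{-1}(t(N))$ is open, and so is $t(N)$.

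Now let $(c_i)_{i:\mu}\to b$, and let $\kappa$ be a cofinal ultrafilter on the open neighbourhoods of $1_b$. For each such neighbourhood $N$ and almost all $i$, we can choose $w_{N,i}\in N$ with target $c_i$. The resulting $(\kappa\otimes\mu)$-family converges to $1_b$, so it is the required zigzag.

Conversely, let $p^{-1}V$ be open. By induction on (Z1)–(Z3), a zigzag with source in $V$ has almost all its targets in $V$. The lifting condition then shows that every ultrafamily converging to a point of $V$ lies almost everywhere in $V$. So $V$ is open. ∎

The next result takes the place of the Yoneda lemma.

**Proposition 3.8.** *Let $w,w'$ be parallel zigzags from $b$, indexed by $\mu$. Suppose that, for every descent datum $F$ and every $s\in F_b$, we have $s\cdot w_i=s\cdot w'_i$ for almost all $i$. Then $w\sim w'$.*

*Proof.* Let $\mathcal A$ be the set of symmetric open neighbourhoods of $(1_b,1_b)$ in $P_b$. It is a neighbourhood base by Lemma 3.6. We first build a descent datum from each $A\in\mathcal A$.

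Let $D$ be the set of words occurring in a pair of $A$. Write $u\approx u'$ if there is a chain $u=u_0,\dots,u_n=u'$ with $n\ge1$ and all links $(u_k,u_{k+1})$ in $A$. Since $A$ is symmetric, $\approx$ is an equivalence relation on $D$. We claim that
$$u\approx u',\quad v\sim v'\text{ from }t(u)\quad\Longrightarrow\quad uv_i\approx u'v'_i\ \text{ for almost all }i.\tag{1}$$
Indeed, $A$ is open. So for almost all $i$ it contains the finitely many pairs $(u_kv_i,u_{k+1}v_i)$ with $k<n-1$, as well as $(u_{n-1}v_i,u_nv'_i)$.

Let $F_c$ be the set of classes $[u]$ of words in $D$ with target $c$. Choose a representative $\rho(s)$ of each class $s$. If $s\in F_{pe}$, then (1) applied to elementary zigzags shows that $\rho(s)(e,x)\in D$ for all $x$ in an open neighbourhood of $e$. On this neighbourhood put
$$s\cdot(e,x)=[\rho(s)(e,x)],$$
and extend this to a partial action of words. For all $u\in D$ and all zigzags $v$ from $t(u)$,
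$$[u]\cdot v_i=[uv_i]\quad\text{for almost all }i.\tag{2}$$
For identities this is trivial. For elementary zigzags it follows from (1) and $\rho([u])\approx u$. It is preserved by (Z2) and (Z3).

By (1) and (2), homotopic zigzags act on each element in the same way almost everywhere. Applied to (H1a), this gives (D1). Applied to (H1c), it gives the equation of (D3) along every ultrafamily converging to $(e,e')$ in $R$, hence near $(e,e')$. If (D2) failed, there would be $x_i\to e$ and, for each $i$, an ultrafamily $(y_{ij})_j\to x_i$ along which its equation fails. This contradicts (H1b). So $F$ is a descent datum by Lemma 2.4.

Apply the hypothesis to $[1_b]\in F_b$. By (2), $w_i\approx w_i'$ for almost all $i$.

We now let $A$ vary. For each $A\in\mathcal A$ and almost all $i$, choose a chain from $w_i$ to $w_i'$ with links in $A$. Index these chains by $\kappa\otimes\mu$, where $\kappa$ is a cofinal ultrafilter on $\mathcal A$. Any choice of one link from each chain converges to $(1_b,1_b)$, and is therefore a homotopic pair by Lemma 3.6. Rule (H4) gives $w[\pi]\sim w'[\pi]$, where $\pi(A,i)=i$. Rule (H3) then gives $w\sim w'$. ∎

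### 3.3. The characterization theorem

**Theorem 3.9.** *A continuous surjection $p\colon E\to B$ is of effective étale-descent if and only if both of the following hold:*

1. *whenever $c_i\to b$ in $B$, some reindexing of $(c_i)$ is the family of targets of a zigzag from $b$;*
2. *any two parallel zigzags are homotopic.*

*In other words, $\varphi\colon\mathcal Z(p)\to B$ is full up to reindexing, and faithful.*

*Proof.* Suppose that $p$ is of effective étale-descent. Then (1) follows from Lemma 2.5 and Proposition 3.7. Every element of a descent datum lies on an invariant section, so parallel zigzags act on it in the same way by Lemma 3.5(3). Proposition 3.8 gives (2).

Conversely, assume (1) and (2). By Proposition 3.7, $p$ is a quotient map and each $t\colon W_b\to B$ is open. Let $F$ be a descent datum and let $s\in F_b$.

There is an open neighbourhood $N$ of $1_b$ such that $s\cdot u=s\cdot u'$ for all parallel $u,u'\in N$. Otherwise, choose a counterexample $u_N,u_N'$ in each $N$. Along a cofinal ultrafilter these form parallel zigzags. They are homotopic by (2), contradicting Lemma 3.5(2).

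We may thus define $\tau$ on the open set $t(N)$ by $\tau(t(u))=s\cdot u$ for $u\in N$. Then $\tau(b)=s$. If $pe=t(u)$ with $u\in N$, then $u(e,x)\in N$ for $x$ near $e$, and so
$$\tau(px)=(s\cdot u)\cdot(e,x)=\tau(pe)\cdot(e,x).$$
Hence $\tau$ is invariant, and Lemma 2.5 applies. ∎

Together with Remark 2.3, this characterizes effective étale-descent for all continuous maps. For finite spaces, Example 3.4 turns it into the theorem of [JS]. For instance, the chain of Example 2.6 is of effective étale-descent, since $Z(p)$ is the free category on $0\to1\to2$.

The algebra $\mathcal Z(p)$ also describes descent data when they are not effective. We use the reconstruction theorem of [GMT, Thm. 1.1] and [Sa] (see also [Ha]) in the following form. For a topological space $E$, taking stalks, with convergence acting through local sections, is an equivalence from $\mathbf{Sh}(E)$ to the category of continuous maps $E\to\mathbf{Set}$.

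**Proposition 3.10.** *The category $\mathbf{Desc}(p)$ is equivalent to the category of continuous maps $\mathcal Z(p)\to\mathbf{Set}$.*

*Proof.* Lemma 3.5 makes each descent datum into a continuous map. A morphism of descent data is a family of functions $F_b\to F'_b$ commuting with the action of elementary zigzags. By induction it then commutes with all zigzags, so the construction is fully faithful.

Given a continuous map $G$, the reconstruction theorem makes $Gq$ into a sheaf on $E$. It satisfies (D3) by (H1c). The resulting action agrees with $G$ on elementary zigzags. It agrees on all zigzags by induction, since reindexing is injective on ultraproducts. ∎

**Remark 3.11** (Related work). Saadia [Sa] gives a sufficient condition for effective descent along a map of ultraconvergence spaces. Saadia and Yuksel [SY] characterize localic and subhyperconnected morphisms of toposes with enough points by faithfulness and by fullness up to reindexing, and the shape of Theorem 3.9 agrees with theirs. The arrows in their setting are natural transformations defined on the whole topos, which here would be $\mathbf{Desc}(p)$ itself. What is new here is a presentation computed from $p$ alone, together with the proof that its relations are complete.

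## 4. Étale descent, sequentially

We now compare étale with global descent. If an ultrafilter $\mathfrak b$ on $B$ converges to $c$, let $X(\mathfrak b,c)$ be the set of $e\in p^{-1}(c)$ such that $p(O)\in\mathfrak b$ for every neighbourhood $O$ of $e$.

**Theorem 4.1** (Reiterman–Tholen [RT]). *A continuous surjection $p$ is an effective descent morphism in $\mathbf{Top}$ if and only if the following holds. Whenever ultrafilters $\mathfrak b_i$ converge to points $b_i$, and $(b_i)_{i:\mu}\to b$, there is a point of $p^{-1}(b)$ each of whose neighbourhoods meets $X(\mathfrak b_i,b_i)$ for almost all $i$.*

Similarly, if a sequence $a=(a_j)$ converges to $c$, let $X(a,c)$ be the set of $e\in p^{-1}(c)$ such that, for every neighbourhood $O$ of $e$, we have $a_j\in p(O)$ for infinitely many $j$.

**Definition 4.2.** A *double sequence* in $B$ consists of a convergent sequence $b_k\to b$ and, for each $k$, a sequence $a_k=(a_{kj})_j$ converging to $b_k$, called a *row*. Put $X_k=X(a_k,b_k)$. We say that $p$ *lifts* the double sequence if there is a point of $p^{-1}(b)$ each of whose neighbourhoods meets $X_k$ for infinitely many $k$.

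When $E$ is first-countable, this says that the double sequence becomes the image of a double sequence in $E$ after passing to infinitely many rows and to a subsequence of each.

**Theorem 4.3.** *Let $B$ be first-countable and Hausdorff, and let $p\colon E\to B$ be a continuous surjection with hereditarily Lindelöf fibres. The following are equivalent:*

1. *$p$ is of effective étale-descent;*
2. *$p$ lifts all double sequences;*
3. *$p$ is an effective descent morphism in $\mathbf{Top}$.*

We need one preliminary observation.

**Lemma 4.4.** *Let $B$ be Hausdorff, and let a sequence $a$ converge to $c$. Then $X(a,c)$ is closed, and every point outside it has a neighbourhood whose image contains $a_j$ for only finitely many $j$. If $p$ is a quotient map, then $X(a,c)\neq\emptyset$.*

*Proof.* A point of $B$ other than $c$ has a neighbourhood containing $a_j$ for only finitely many $j$. So the requirement $pe=c$ in the definition of $X(a,c)$ is automatic, which gives the first two claims.

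If $a_j=c$ infinitely often, then $X(a,c)=p^{-1}(c)$. Otherwise we may assume that $c\notin S=\{a_j\mid j\in\mathbb N\}$. The set $S\cup\{c\}$ is closed and $S$ is not. As $p$ is a quotient map, some $e\in p^{-1}(c)$ lies in the closure of $p^{-1}S$. Fibres are closed, so every neighbourhood of $e$ meets infinitely many fibres over $S$. ∎

*Proof of Theorem 4.3.* **(3) ⇒ (1).** This holds for all spaces [JT], and we recall the reason. A descent datum comes from a space over $B$ whose pullback is a local homeomorphism. All pullbacks of $p$ are quotient maps, so pulling back along $p$ reflects openness of a map and of its diagonal.

**(2) ⇒ (3).** Suppose that the condition of Theorem 4.1 fails for $\mathfrak b_i\to b_i$ and $(b_i)_{i:\mu}\to b$. Each point of $p^{-1}(b)$ has an open neighbourhood missing $X(\mathfrak b_i,b_i)$ for almost all $i$. Countably many of these cover the fibre. Taking finite unions, we obtain open sets $U_1\subseteq U_2\subseteq\cdots$ with the same property that cover $p^{-1}(b)$.

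Let $(V_k)$ be a decreasing base of open neighbourhoods of $b$. Choose $i_k$ with $b_{i_k}\in V_k$ and $U_k\cap X(\mathfrak b_{i_k},b_{i_k})=\emptyset$.

Fix $k$. The Lindelöf space $U_k\cap p^{-1}(b_{i_k})$ is covered by open sets $O_1,O_2,\dots$ of $E$ with $p(O_n)\notin\mathfrak b_{i_k}$. Choose $a_{kj}$ in the $j$-th member of a decreasing neighbourhood base at $b_{i_k}$ and outside $p(O_1\cup\dots\cup O_j)$. This is possible because the eligible points form a member of $\mathfrak b_{i_k}$.

The resulting double sequence satisfies $X_k\cap U_k=\emptyset$. Hence $U_n$ misses $X_k$ for all $k\ge n$, and the double sequence is not lifted.

**(1) ⇒ (2).** By Lemma 2.5, $p$ is a quotient map. Suppose that some double sequence is not lifted. We construct a descent datum contradicting Lemma 2.5.

*Preparing the double sequence.* Failure to lift persists when we pass to infinitely many rows, or to subsequences of rows. Suppose that infinitely many rows are eventually constant, and keep only those. Then $X_k=p^{-1}(b_k)$, and any point of the nonempty set $X((b_k)_k,b)$ witnesses a lifting. This is impossible, so we may assume that each row is injective. Write $A_k$ for its range.

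Let $(V_k)$ be a decreasing base of open neighbourhoods of $b$. We make the following further reductions.

- The sequence $(b_k)$ is either constantly $b$, or injective and never equal to $b$.
- $A_k\cup\{b_k\}\subseteq V_k$ for all $k$.
- Each $A_k$ misses $\{b\}\cup\{b_l\mid l\in\mathbb N\}$. Since $b_k$ is isolated in that set, this costs finitely many terms of each row.
- The $A_k$ are pairwise disjoint. To achieve this, visit each row infinitely often, each time retaining a later term that has not been retained before.

Put $A=\bigcup_kA_k$. Every $c\neq b$ has a neighbourhood missing some $V_n$. If $c\in A$, it also has a neighbourhood meeting each $A_k$ with $k<n$ in a finite set. So $A$ is a discrete subspace of $B$.

The family of closed sets $(X_k)$ is locally finite in $E$. Over $b$ this is our assumption, and elsewhere it follows from $X_k\subseteq p^{-1}V_k$. Thus
$$K(e)=\{k\mid e\in X_k\}$$
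is finite, and $K(x)\subseteq K(e)$ for $x$ near $e$. By Lemma 4.4, and since fibres are closed,
$$pe\notin A,\quad k\notin K(e)\quad\Longrightarrow\quad px\notin A_k\ \text{ for }x\text{ near }e.\tag{3}$$

*The descent datum.* Put $F_c=\{0,1\}$ for $c\in A$, and $F_c=\{0\}$ otherwise. Let $\chi_e\colon B\to\{0,1\}$ be the characteristic function of $\bigcup_{k\in K(e)}A_k$. Define
$$s\cdot(e,x)=\begin{cases}\chi_e(px)&\text{if }pe\notin A,\\ s&\text{if }pe\in A\text{ and }px=pe,\\ 0&\text{if }pe\in A\text{ and }px\ne pe.\end{cases}$$
Axiom (D1) is clear, and so is (D3) when $pe\in A$. Let $pe=pe'\notin A$, and let $(x,x')$ be near $(e,e')$ in $R$. By (3), the point $px=px'$ avoids $A_k$ for each $k$ in the symmetric difference of $K(e)$ and $K(e')$. This gives (D3).

For (D2), take $x$ so near $e$ that $K(x)\subseteq K(e)$. If $pe\in A$, also require that $px$ lie in an open set $V$ with $V\cap A=\{pe\}$. Let $y$ be near $x$.

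- If $px\in A$, then either $py=px$ and both sides equal $s\cdot(e,x)$, or $F_{py}$ is a singleton.
- If $px\notin A$ and $pe\in A$, then $py\in V\setminus\{pe\}$, so $F_{py}$ is a singleton.
- If $px,pe\notin A$, the two sides are $\chi_x(py)$ and $\chi_e(py)$, which agree by (3) applied to $x$.

*The contradiction.* By Lemma 2.5, there is an invariant section $\tau$ on a neighbourhood of $b$. For large $k$, the point $b_k$ is in its domain. Choose $e\in X_k$, using Lemma 4.4. Then $\tau(px)=\chi_e(px)$ near $e$, and every neighbourhood of $e$ meets $p^{-1}A_k$. So $\tau(c_k)=1$ for some $c_k\in A_k$.

The sequence $(c_k)$ converges to $b$. Choose $e'\in X((c_k)_k,b)$. Invariance at $e'$ gives $\tau(c_k)=\chi_{e'}(c_k)$ for infinitely many $k$. But $\chi_{e'}(c_k)=0$ for all $k$ outside the finite set $K(e')$, a contradiction. ∎

**Corollary 4.5.** *Effective étale-descent morphisms between second-countable Hausdorff spaces are closed under composition. Their pullbacks along arbitrary continuous maps are again of effective étale-descent.*

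*Proof.* Such maps are surjective by Remark 2.3, so Theorem 4.3 applies. Effective descent morphisms in $\mathbf{Top}$ are closed under composition [RST] and stable under pullback [ST], and they are of effective étale-descent. ∎

**Example 4.6.** The third map of Example 2.6 is not of effective étale-descent. For the evident double sequence, $X_k$ consists of the copy of $b_k$ in the summand $B\setminus\{b\}$, and this summand has no point over $b$.

## 5. Limits of the two criteria

We finish by showing that the hypotheses of Theorem 4.3 and the rule (H4) are all needed.

**Example 5.1.** The chain of Example 2.6 satisfies every hypothesis of Theorem 4.3 except that $B$ is not Hausdorff. It is of effective étale-descent. It is not an effective descent morphism, since $X(\mathfrak b,0)=\emptyset$ for the principal ultrafilter $\mathfrak b$ at $2$.

The fan satisfies every hypothesis except first-countability. An element $s$ over its vertex $b$ lies on the invariant section given by $\tau(k,j)=s\cdot((k,\infty),(k,j))$, wherever this is defined. All other points are isolated and have singleton fibres, so the fan is of effective étale-descent. However, a free ultrafilter $\mathfrak b_k$ on $\{k\}\times\mathbb N$ has $X(\mathfrak b_k,b)=\{(k,\infty)\}$. These sets accumulate nowhere in $E$, so the condition of Theorem 4.1 fails.

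One example deals with both the Lindelöf hypothesis and (H4). Let $\mathbb N^*=\beta\mathbb N\setminus\mathbb N$. The following lemma is proved in Appendix B by a Bernstein-type recursion.

**Lemma 5.2.** *There is a function $f\colon\mathbb N^*\to[0,1]$ whose graph $M$ is dense in $\mathbb N^*\times[0,1]$, and such that every clopen subset of $M$ projects onto a clopen subset of $\mathbb N^*$.*

Put $E=(\mathbb N\times[0,1])\cup M$, as a subspace of $\beta\mathbb N\times[0,1]$. Define $p\colon E\to\mathbb N_\infty$ by $p(n,r)=n$ and $p(M)=\{\infty\}$. Write $e_\nu=(\nu,f(\nu))$, and call the second coordinate of a point its *height*. Let $\sim_0$ be the least equivalence relation on zigzags closed under (H1)–(H3).

**Theorem 5.3.** *This map from a Tychonoff space onto a convergent sequence is of effective étale-descent. It is not an effective descent morphism, and it has parallel zigzags that are not related by $\sim_0$.*

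*Proof.* For each $\nu\in\mathbb N^*$ we have $((n,f(\nu)))_{n:\nu}\to e_\nu$. So if $\infty\in V$ and $p^{-1}V$ is open, then $V\cap\mathbb N$ belongs to every free ultrafilter and is cofinite. Thus $p$ is a quotient map.

*Effective étale-descent.* Let $F$ be a descent datum. By (D3) with $e'=e$, the value $s\cdot(e,x)$ depends only on $px$ for $x$ near $e$. With (D1), this shows that each element of $F_n$ is an invariant section over $\{n\}$.

Let $s\in F_\infty$. Near $e_\nu$, the function $s\cdot(e_\nu,-)$ has value $s$ on $M$, and some value $g_\nu(n)$ over $n\in\mathbb N$. Here $g_\nu$ is a partial function with domain in $\nu$. By (D2), for $e_\xi$ near $e_\nu$ we have $g_\xi(n)=g_\nu(n)$ for $\xi$-almost all $n$.

For a partial function $g$ on $\mathbb N$, put
$$S_g=\{\xi\in\mathbb N^*\mid g(n)=g_\xi(n)\text{ for }\xi\text{-almost all }n\}.$$
For $e_\xi$ near $e_\nu$, we have $\xi\in S_g$ if and only if $\{n\mid g(n)=g_\nu(n)\}\in\xi$. This is a clopen condition on $\xi$. So the part of $M$ over $S_g$ is clopen, and $S_g$ is clopen by Lemma 5.2.

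The sets $S_{g_\nu}$ cover the compact space $\mathbb N^*$. Hence there are a partition $\mathbb N=T_1\sqcup\dots\sqcup T_m$ and functions $g^1,\dots,g^m$ among the $g_\nu$ such that every free ultrafilter containing $T_l$ lies in $S_{g^l}$. In particular, $g^l$ is defined on a cofinite subset of $T_l$. Let $\tau$ equal $g^l$ there, and put $\tau(\infty)=s$. For every $\nu$, the functions $\tau$ and $g_\nu$ agree on a member of $\nu$. So $\tau$ is invariant, and Lemma 2.5 applies.

*Failure of global descent.* Since $M$ is a proper dense subset of $\mathbb N^*\times[0,1]$, some ultrafamily $(e_{\nu_i})_{i:\mu}$ converges to a point $(\nu,r)$ with $r\neq f(\nu)$. It therefore has no limit in $E$. As $X(\nu_i,\infty)=\{e_{\nu_i}\}$, the condition of Theorem 4.1 fails.

*An invariant of $\sim_0$.* For a word $u$, let $h(u)$ be the sum of the heights of $e$ over all edges $(e,x)$ of $u$ with $pe=\infty\ne px$. By induction, almost every word of a zigzag stays at a point of $\mathbb N$ once it reaches one, so it has at most one such edge. We may thus put
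$$H(w)=\lim_{i:\mu}h(w_i)\in[0,1].$$
This is invariant under reindexing. Since $h$ is additive, the composite in (Z2) has value $H(u)+\lim_iH((v_{ij})_j)$. So equality of $H$ is closed under (H2) and (H3).

It remains to check (H1).

- In (a), both sides have value $0$.
- In (b), both sides have value $0$ unless $e\in M$ and $py_{ij}\in\mathbb N$ almost everywhere. In that case the right side has value the height of $e$. The left side has value either the height of $e$ or the limit of the heights of the $x_i$, and these are equal.
- In (c), both sides have value $0$ unless $e,e'\in M$ and $px_i\in\mathbb N$ almost everywhere. In that case $e$ and $e'$ both lie over the limit of $(px_i)$ in $\beta\mathbb N$, so $e=e'$.

Hence $w\sim_0w'$ implies $H(w)=H(w')$.

Finally, consider the two families indexed by $\sum_{i:\mu}\nu_i$ given by
$$w_{i,n}=\big(e_{\nu_i},(n,f(\nu_i))\big),\qquad w'_{i,n}=\big(e_\nu,(n,f(\nu))\big).$$
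The first is the composite of $(1_\infty)_{i:\mu}$ with elementary zigzags. The second is a reindexing of an elementary zigzag, because $\nu_i\to\nu$ in $\beta\mathbb N$. They are parallel, but $H(w)=r$ and $H(w')=f(\nu)$. ∎

Thus Theorem 3.9 with $\sim_0$ in place of $\sim$ gives a condition that is sufficient but not necessary. The mechanism is that of an abstract example in [SY, §1], where sheaves cannot distinguish the members of a connected space of parallel arrows. Theorem 5.3 shows that it occurs in ordinary topological descent.

## Appendix A. Deferred proofs from Section 2

*Proof of Lemma 2.4.* Axiom (D1) holds by the choice of sections. Two local sections of a sheaf that agree at a point agree near it. Applied on $E$ this gives (D2), and applied on $R$ it gives (D3).

Conversely, let $S=\coprod_{e\in E}F_{pe}$. Consider the graphs of the functions $s\cdot(e,-)$ over those open sets all of whose points $x$ satisfy the conclusion of (D2). By (D1) and (D2), these graphs cover $S$. If two of them meet at $(x,r)$, both agree near $x$ with $r\cdot(x,-)$. They therefore form a base for a topology making $S\to E$ a local homeomorphism.

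The identity maps of the sets $F_b$ give a bijection $\pi_1^*S\to\pi_2^*S$ satisfying the cocycle condition. By (D3) it preserves local sections, so it is an isomorphism of sheaves. ∎

*Proof of Lemma 2.5.* If $p^{-1}V$ is open, it defines a descent datum whose stalks have at most one element. If this datum descends, $V$ is open. So effective étale-descent morphisms are quotient maps.

Now let $p$ be a quotient map. Then so is $p^{-1}V\to V$ for each open $V$. Hence, for a sheaf $G$ on $B$, the invariant sections of $p^*G$ are exactly the continuous local sections of $G$. In particular, every element of $p^*G$ lies on one. Morphisms of descent data preserve invariant sections, so $p^*$ is fully faithful.

Finally, suppose that every element of a descent datum $F$ lies on an invariant section. The set on which two invariant sections agree has open preimage, so it is open. The graphs of invariant sections are thus a base for a topology making $\coprod_bF_b\to B$ a local homeomorphism. By invariance, its pullback is $F$. ∎

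## Appendix B. Deferred proof from Section 5

*Proof of Lemma 5.2.* Let $Y=\mathbb N^*\times[0,1]$. It has weight $\mathfrak c$, hence at most $2^{\mathfrak c}$ closed subsets. Every infinite closed subset of $\beta\mathbb N$ has cardinality $2^{\mathfrak c}$ [En, Thm. 3.6.14]. By transfinite recursion, we can therefore pick a point in each closed subset of $Y$ with infinite projection to $\mathbb N^*$, in such a way that the first coordinates are distinct. Extend these points to the graph $M$ of a function $f$.

Then every closed subset of $Y$ missing $M$ has finite projection. Every nonempty open subset of $Y$ contains a set $U\times\{r\}$ with $U$ clopen and infinite, so $M$ is dense.

Let $C\subseteq M$ be clopen, with projection $S$. Let $P$ and $Q$ be the closures in $Y$ of $C$ and $M\setminus C$. They cover $Y$. Their intersection misses $M$, so it has finite projection $D$. For $\xi\notin D$, the connected set $\{\xi\}\times[0,1]$ misses either $P$ or $Q$.

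Let $\nu\in S$. Then $(\nu,f(\nu))\notin Q$. Choose a neighbourhood $U$ of $\nu$ such that $U\times\{f(\nu)\}$ misses $Q$ and $U\cap D\subseteq\{\nu\}$. For $\xi\in U\setminus\{\nu\}$, the set $\{\xi\}\times[0,1]$ meets $P$, so it misses $Q$. Hence $\xi\in S$, and $S$ is open. The same argument applies to its complement. ∎
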